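\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\el}{\mathsf{EL}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Lz}{\mathsf{L}_0}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\ACv}{\mathrm{AC}^{\lor}}
\newcommand{\ACz}{\mathrm{AC}_{00}}
\newcommand{\WCN}{\mathrm{WC}\text{-}\mathrm{N}}
\newcommand{\CTz}{\mathrm{CT}_0}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\MF}[1]{\mathfrak{M}(#1)}
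\newcommand{\vp}{\varphi}
\newcommand{\nn}{\neg\neg}

\title{Medvedev logic in constructive analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Medvedev's logic of finite problems is a maximal intermediate logic with the disjunction property.
We ask whether it remains constructive when it is used as the logic of analysis, and answer in the negative.
Over elementary analysis with countable choice for disjunctions, three of its laws imply a semi-classical principle.
It follows that they are inconsistent with Brouwer's weak continuity principle and with Church's thesis, and that no consistent recursively enumerable theory containing them and countable choice has the disjunction property.
We also show that elementary analysis with countable choice and full Medvedev logic lacks the disjunction property, although its propositional logic is exactly Medvedev logic.
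\end{abstract}

\section{Introduction}\label{sec: Introduction}
The disjunction property is the usual test of constructivity for an intermediate propositional logic.
Kreisel and Putnam \cite{KP57} showed that intuitionistic logic is not the only logic which passes it.
A prominent further example is Medvedev's logic $\ML$ of finite problems \cite{Med62}, which was introduced to make Kolmogorov's reading of the connectives precise.
It is maximal among the logics with the disjunction property \cite{Mak86}, and it is structurally complete \cite{Pru79}.
It is then natural to ask whether such a logic can serve as the logic of constructive mathematics:
\begin{quote}
Does a constructive theory keep the disjunction property when one adds an intermediate logic which has it?
In particular, is $\ML$ compatible with intuitionistic analysis and with Church's thesis?
\end{quote}

Several known results point to a positive answer.
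Komori \cite{Kom83} showed that the disjunction property passes from an intermediate logic to its least predicate extension.
De Jongh, Verbrugge and Visser \cite{dJVV11} showed that adding to Heyting arithmetic $\ha$ a logic which is complete for a class of finite frames, such as $\ML$, produces no further propositional laws.
The Kreisel--Putnam axiom follows from the independence of premise scheme $\IP$, which is consistent with Church's thesis and can be added to finite-type arithmetic with choice without losing the disjunction property (see \cite[Sections 3.4 and 3.7]{Tro73} and \cite[Chapter 5]{Koh08}).
A proof-term calculus for this axiom is studied in \cite{CM18}.

The negative results known to us rely on further quantifier principles.
Miglioli and his co-workers studied pairs of principles which are constructive separately but not together (see e.g.\ \cite{FFM01}).
The relevant instance is that Scott's axiom, which belongs to $\ML$, decides the negation of every $\Sigma_1$ formula in the presence of $\IP$.
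It is also known that $\ML$ is not sound for Kleene realizability (see \cite{Pli09}), which validates an extended form of Church's thesis.
Neither $\IP$ nor this extended thesis is among the axioms of Bishop's or Brouwer's analysis, and we have not found an answer to the above question for these in the literature.

In this paper, we answer the question negatively for analysis, and for arithmetic with Church's thesis.
In Section \ref{sec: Preparation}, we fix the theories and the principles.
In Section \ref{sec: laws}, we present three laws of $\ML$, which axiomatize a logic $\Lz$.
Section \ref{sec: lemmata} collects some elementary facts.
In Section \ref{sec: main}, we derive a semi-classical principle from $\Lz$ and countable choice for disjunctions (see Theorem \ref{thm: main}).
In Section \ref{sec: inconsistency}, we deduce that intuitionistic analysis refutes $\Lz$, and that Church's thesis does so as well (see Theorems \ref{thm: WCN} and \ref{thm: CT}).
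In Section \ref{sec: DP}, we show that, in the presence of countable choice, no consistent recursively enumerable theory containing $\Lz$ has the disjunction property (see Theorem \ref{thm: re}).
We also show that the property fails for elementary analysis with countable choice and any logic between $\Lz$ and $\ML$ (see Theorem \ref{thm: ML}).
The question for $\ha$ without any choice principle is not settled here (see Remark \ref{rem: HA}).

Arguments inside a formal theory are intuitionistic, and we indicate every use of an additional principle.
Arguments about frames and about theories are classical.

\section{Preparation}\label{sec: Preparation}
Our base theory is intuitionistic elementary analysis $\el$ (see \cite[Section 3.6]{TvD88}).
It has variables $i,j,k,l,m,n,\dots$ for numbers and $\alpha,\beta,\gamma,\xi,\eta,\dots$ for functions, symbols for the primitive recursive functions, $\lambda$-abstraction, a recursor, induction for all formulas, and quantifier-free choice.
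Its prime formulas are equations between numerical terms.

\begin{definition}\label{def: principles}
We consider the following schemata, in which parameters are allowed.
\begin{itemize}
\item $\ACz:\ \forall k\exists m\,\psi(k,m)\to\exists\alpha\forall k\,\psi(k,\alpha(k))$.
\item $\ACv:\ \forall k(\psi(k)\lor\chi(k))\to\exists\alpha\forall k\big((\alpha(k)=0\to\psi(k))\land(\alpha(k)\neq0\to\chi(k))\big)$.
\item $\WCN:\ \forall\alpha\exists i\,\psi(\alpha,i)\to\forall\alpha\exists i\exists m\forall\beta\big(\forall n<m\,(\beta(n)=\alpha(n))\to\psi(\beta,i)\big)$.
\item $\CTz:\ \forall k\exists m\,\psi(k,m)\to\exists e\forall k\exists v\big(\mathrm{T}(e,k,v)\land\psi(k,\mathrm{U}(v))\big)$.
\end{itemize}
The last one is taken in the language of $\ha$, with Kleene's $\mathrm T$ and $\mathrm U$.
\end{definition}
\noindent
Clearly $\ACz$ implies $\ACv$.
Both $\ACz$ and $\WCN$ are theorems of Kleene's system of intuitionistic analysis.

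\begin{notation}
We read a function $\xi$ also as the decidable set $\{k\mid\xi(k)\neq0\}$.
Then $|\xi|\leq j$ says that, for every $m$, at most $j$ numbers below $m$ belong to $\xi$.
Note that $\el$ proves $|\xi|\leq j\to\exists k\leq j\,(k\notin\xi)$.
We also write
$$\First(\gamma,i):\equiv\exists m\big(\gamma(m)=i+1\land\forall l<m\,(\gamma(l)=0)\big).$$
\end{notation}

\begin{definition}
For a theory $T$ and a set $L$ of propositional formulas, $T+L$ is $T$ together with all the substitution instances of members of $L$, where the substituted formulas may have free variables.
A theory $T$ has the {\bf disjunction property} if, for all sentences $\psi$ and $\chi$, $T\vdash\psi\lor\chi$ implies $T\vdash\psi$ or $T\vdash\chi$.
A formula $\vp(i)$ is {\bf exclusive} if $\forall i\forall j\,(i\neq j\to\neg(\vp(i)\land\vp(j)))$.
\end{definition}
\noindent
For instance, $\el$ proves that $\First(\gamma,i)$ is exclusive in $i$.

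\begin{definition}
For a nonempty finite set $W$, the Kripke frame $\MF{W}$ consists of the nonempty subsets of $W$, where the nodes accessible from $X$ are the nonempty subsets of $X$.
{\bf Medvedev logic} $\ML$ is the set of propositional formulas which are valid in every $\MF W$.
\end{definition}

\begin{remark}\label{rem: negation}
Fix a valuation on $\MF W$ and a formula $\nu$ of the form $\neg\chi$.
Put $[\nu]:=\{x\in W\mid\{x\}\Vdash\nu\}$.
Since the maximal nodes are the singletons, $X\Vdash\nu$ if and only if $X\subseteq[\nu]$.
Hence $X\Vdash\nu\to\psi$ if and only if $X\cap[\nu]$ is empty or forces $\psi$.
In addition, $[\neg\nu]=W\setminus[\nu]$.
\end{remark}

\section{Three laws of finite problems}\label{sec: laws}
\begin{definition}\label{def: laws}
Let $a,p,q,s,u$ be propositional variables, and put
$$P:\equiv\neg a\to p,\qquad Q:\equiv\nn a\to q,\qquad D:\equiv\neg a\lor\nn a,$$
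$$
\begin{array}{l}
H_1:\equiv\big((u\to D)\to D\big)\to P\lor Q,\\[2pt]
H_2:\equiv(\nn a\to s)\land(u\to P\lor\neg a)\to P\lor\neg a.
\end{array}
$$
The intermediate logic $\Lz$ is axiomatized by the following formulas:
\begin{itemize}
\item $\KP:\ (\neg a\to p\lor q)\to(\neg a\to p)\lor(\neg a\to q)$;
\item $\SC:\ \big((\nn a\to a)\to\nn a\lor(a\to p)\big)\to\nn a\lor(a\to p)$;
\item $\FI:\ \nn s\land H_1\land H_2\to P\lor Q$.
\end{itemize}
\end{definition}
\noindent
Here $\KP$ is the Kreisel--Putnam axiom, and $\SC$ with $\bot$ for $p$ is a form of Scott's axiom.
The formula $\FI$ expresses an induction on finite sets.

\begin{proposition}\label{prop: L0 in ML}
$\Lz\subseteq\ML$.
\end{proposition}
\begin{proof}
Fix a valuation on $\MF W$ and a node $X$.
The validity of $\KP$ is immediate from Remark \ref{rem: negation}.

For $\SC$, assume that $X$ forces the premise but not the conclusion.
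Then there are $x\in X\cap[\neg a]$ and a node $Y\subseteq X$ such that $Y\Vdash a$ and $Y\nVdash p$.
Put $Z:=Y\cup\{x\}$.
Since $Z\cap[\nn a]=Y$, we have $Z\Vdash\nn a\to a$, and hence $Z\Vdash\nn a\lor(a\to p)$.
This is impossible because $x\in Z$ and $Y\subseteq Z$.

For $\FI$, assume that $X$ forces $\nn s$, $H_1$ and $H_2$, but not $P\lor Q$.
Then $X_0:=X\cap[\neg a]$ and $X_1:=X\cap[\nn a]$ are nonempty, $X_0\nVdash p$ and $X_1\nVdash q$.
Since $X_0$ is finite, there is a node $Y\subseteq X_0$ which is minimal under inclusion with $Y\nVdash p$.
The node $Y\cup X_1$ does not force $P\lor Q$.
By $H_1$, there is a node $Z\subseteq Y\cup X_1$ such that $Z\Vdash u\to D$ and $Z\nVdash D$.
Take $y\in Z\cap Y$ and $z\in Z\cap X_1$.
Then $\{y,z\}\nVdash D$, and hence $\{y,z\}\nVdash u$.

Put $V:=Y\cup\{z\}$.
Since $\{z\}\Vdash s$, we have $V\Vdash\nn a\to s$.
Let $V'\subseteq V$ be a node which forces $u$.
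It omits $z$ or $y$.
If it omits $z$, then $V'\Vdash\neg a$.
If it omits $y$, then $V'\cap[\neg a]$ is a proper subset of $Y$, and $V'\Vdash P$ by the minimality of $Y$.
Thus $V\Vdash u\to P\lor\neg a$, and $H_2$ gives $V\Vdash P\lor\neg a$.
However, $V\cap[\neg a]=Y\nVdash p$ and $z\in V$, a contradiction.
\end{proof}

\begin{remark}\label{rem: idea}
The finiteness of $W$ is essential.
Let $W=\omega\times\{0,1\}$, let $a$ hold on the subsets of $\omega\times\{1\}$, and let $s$ hold everywhere.
Let $p$ hold on the finite sets, $q$ on the sets which do not include $\omega\times\{1\}$, and $u$ on the sets which include no pair $\{(k,0),(k,1)\}$.
Then $\FI$ fails at $W$, because removing one element from an infinite set leaves it infinite.
That the finite and the infinite frames have different logics is due to Almeida and Knudstorp \cite{AK26}, who use tilings, and we do not need this fact.
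The example only explains Section \ref{sec: main}, where we imitate it inside analysis.
There an element $(k,1)$ points to the element $(k,0)$ which is to be removed, and countable choice provides a name for $k$.
\end{remark}

\section{Basic lemmata}\label{sec: lemmata}
We first extend $\KP$ to bounded existential quantifiers.

\begin{lemma}\label{lem: bounded KP}
Let $\nu$ be a negated formula in which $k$ is not free, and let $\delta(k)$ be quantifier-free.
Then $\el+\KP$ proves the following:
\begin{enumerate}
\item\label{item: bKP1} $(\nu\to\exists k\leq n\,\psi(k))\to\exists k\leq n\,(\nu\to\psi(k))$;
\item\label{item: bKP2} $\exists k\leq n\,\delta(k)\land\big(\nu\to\exists k\leq n\,(\delta(k)\land\psi(k))\big)\to\exists k\leq n\,\big(\delta(k)\land(\nu\to\psi(k))\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{item: bKP1}: By induction on $n$, applying $\KP$ to $\nu\to(\exists k\leq n\,\psi(k))\lor\psi(n+1)$ in the induction step.

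\eqref{item: bKP2}: By \eqref{item: bKP1}, there is $k\leq n$ such that $\nu\to\delta(k)\land\psi(k)$.
If $\delta(k)$ holds, this $k$ works.
Otherwise we have $\neg\nu$, and any $k'\leq n$ with $\delta(k')$ works.
\end{proof}

We use the diagonal lemma in the following form.
For each primitive recursive function $h$, there is a closed function term $\beta$ such that $\el\vdash\forall n\,(\beta(n)=h(n,\ulcorner\beta\urcorner))$.
For a recursively enumerable theory $T$, we fix a primitive recursive relation ``$d$ is a $T$-proof of $\psi$'' which enumerates the theorems of $T$, and under which each $d$ proves at most one sentence.
The next lemma is a case of the flexible formulas of Mostowski \cite{Mos61} and Kripke \cite{Kri62}.

\begin{lemma}\label{lem: flexible}
Let $T$ be a consistent recursively enumerable extension of $\el$.
There is a formula $\vp(i)$, with no other free variable, such that $\el$ proves that $\vp$ is exclusive and $T\nvdash\neg\vp(\bar\imath)$ for all $i\in\omega$.
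\end{lemma}
\begin{proof}
By the diagonal lemma, take $\gamma$ such that $\gamma(d)=i+1$ if $d$ is a $T$-proof of $\neg\First(\gamma,\bar\imath)$, and $\gamma(d)=0$ if there is no such $i$.
Put $\vp(i):\equiv\First(\gamma,i)$.
Suppose that $T$ refutes some $\vp(\bar\imath)$.
Take the least $d$ which is a $T$-proof of a sentence $\neg\vp(\bar\imath)$.
Then $\el\vdash\vp(\bar\imath)$ by computation, which contradicts the consistency of $T$.
\end{proof}

\section{A semi-classical consequence}\label{sec: main}
For a function $\beta$ and a formula $\vp(i)$, put
$$
\sigma_\beta:\equiv\exists n\,(\beta(n)\neq0),\qquad
\Theta_{\beta,\vp}:\equiv\forall n\big(\beta(n)\neq0\to\exists i\leq2n+1\,\neg\vp(i)\big).
$$
The assertion that one among several exclusive propositions is false is a weak form of the law of excluded middle (see \cite{HL16}).
Our main theorem says that $\Lz$ yields a conditional version of it.

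\begin{theorem}\label{thm: main}
For every formula $\vp(i)$, possibly with parameters, $\el+\ACv+\Lz$ proves that if $\vp$ is exclusive, then
$$\forall\beta\,\big(\nn\sigma_\beta\lor\Theta_{\beta,\vp}\big).$$
\end{theorem}

For the rest of this section, we reason in $\el+\KP$, fix $\beta$, and assume that $\vp$ is exclusive.
We drop the subscripts of $\sigma$ and $\Theta$.
Let $Z(k)$ be the decidable formula $\forall n<k\,(\beta(n)=0)$.
Then $\neg Z(k)$ implies $\sigma$.
Whenever $\sigma$ is assumed, $c$ denotes the least $n$ with $\beta(n)\neq0$, so that $Z(k)$ is equivalent to $k\leq c$.
Put
$$
A_k:\equiv\sigma\land Z(k)\land\vp(2k),\qquad
B_k:\equiv\sigma\land Z(k)\land\vp(2k+1),\qquad
C:\equiv\exists k\,B_k .
$$
The formulas $A_k$ and $B_l$ are pairwise incompatible, and each of them implies $\sigma$.
In addition, put
$$
\begin{array}{l}
G(\xi):\equiv\exists k\,\big(Z(k)\land k\notin\xi\land\neg A_k\big),\\[3pt]
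F:\equiv\forall\xi\forall j\,\big(|\xi|\leq j\to\nn\sigma\lor(\sigma\to G(\xi))\big).
\end{array}
$$
Informally, $F$ says that the number of refuted $A_k$ exceeds every bound which is available before $\nn\sigma$ is known.
The second item below says that refuting one more $A_k$ does not affect this.

\begin{lemma}\label{lem: F}
\leavevmode
\begin{enumerate}
\item\label{item: F1} $\forall k\,\neg A_k$ implies $F$.
\item\label{item: F2} Let $\nu$ be a negated formula and $|\eta|\leq1$.
Assume $\neg\sigma\to\nu$ and $\forall k\,(k\notin\eta\land A_k\to\nu)$.
Then $\nu\to F$ implies $F$.
\item\label{item: F3} $\neg C\to F$ is equivalent to $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{item: F1}: Let $|\xi|\leq j$.
If $\neg Z(j)$, we have $\sigma$ and hence $\nn\sigma$.
If $Z(j)$, take $k\leq j$ with $k\notin\xi$.
This $k$ witnesses $G(\xi)$.

\eqref{item: F2}: Assume $\nu\to F$, and let $|\xi|\leq j$.
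If $\neg Z(j+1)$, we have $\nn\sigma$ as before.
So assume $Z(j+1)$.
Since $|\xi\cup\eta|\leq j+1$, we have
$$\nu\to\nn\sigma\lor\big(\sigma\to G(\xi\cup\eta)\big).$$
By $\KP$, there are two cases.
If $\nu\to\nn\sigma$, then $\nn\sigma$ follows from $\neg\sigma\to\nu$.

Otherwise we have $\nu\to(\sigma\to G(\xi\cup\eta))$, and we show $\sigma\to G(\xi)$.
Assume $\sigma$.
Then $j+1\leq c$, so some $k\leq c$ lies outside $\xi\cup\eta$.
In addition,
$$\nu\to\exists k\leq c\,\big(k\notin\xi\cup\eta\land\neg A_k\big).$$
By Lemma \ref{lem: bounded KP}.\eqref{item: bKP2}, there is $k\leq c$ such that $k\notin\xi\cup\eta$ and $\nu\to\neg A_k$.
Since $k\notin\eta$, we also have $A_k\to\nu$.
Hence $\neg A_k$, and $k$ witnesses $G(\xi)$.

\eqref{item: F3}: Apply \eqref{item: F2} with $\neg C$ for $\nu$ and the empty set for $\eta$.
\end{proof}

We now substitute into $\FI$ as follows:
$$
\begin{array}{ll}
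a:\equiv C,& s:\equiv\forall k\,\big(\neg B_k\lor\neg\exists l\,(l\neq k\land B_l)\big),\\[3pt]
p:\equiv F,& u:\equiv\forall k\,(\neg A_k\lor\neg B_k),\\[3pt]
q:\equiv\exists k\,(Z(k)\land\neg B_k).&
\end{array}
$$
From now on, $P,Q,D,H_1,H_2$ denote the resulting instances of the formulas in Definition \ref{def: laws}.
By Lemma \ref{lem: F}.\eqref{item: F3}, $P$ is equivalent to $F$.

\begin{lemma}\label{lem: H1}
$\nn\sigma\to\sigma$ implies $H_1$.
\end{lemma}
\begin{proof}
Assume $\nn\sigma\to\sigma$ and $(u\to D)\to D$.
We first show $u$.
Fix $k$ and put $\nu:\equiv\nn(A_k\lor B_k)$.
Under $\nu$, the formula $\neg A_k$ implies $\nn B_k$ and hence $\nn C$, while $\neg B_k$ implies $\nn A_k$ and hence $\neg C$.
Thus $\nu\to(u\to D)$, and so $\nu\to D$.
By $\KP$, we have $\nu\to\neg C$ or $\nu\to\nn C$.
The former gives $\neg B_k$, since $B_k$ implies $\nu\land C$.
The latter gives $\neg A_k$, since $A_k$ implies $\nu\land\neg C$.
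This proves $u$.

Under $\sigma$, induction up to $c$ turns $u$ into $(\forall k\leq c\,\neg A_k)\lor(\exists k\leq c\,\neg B_k)$.
Since $A_k$ is false for $k>c$, our assumption $\nn\sigma\to\sigma$ gives
$$\nn\sigma\to(\forall k\,\neg A_k)\lor q .$$
Apply $\KP$.
If $\nn\sigma\to\forall k\,\neg A_k$, then $\forall k\,\neg A_k$ since each $A_k$ implies $\sigma$, and $P$ follows by Lemma \ref{lem: F}.\eqref{item: F1}.
If $\nn\sigma\to q$, then $Q$ follows since $C$ implies $\sigma$.
\end{proof}

\begin{lemma}\label{lem: H2}
$\ACv$ implies $H_2$.
\end{lemma}
\begin{proof}
Assume $\nn C\to s$ and $u\to P\lor\neg C$.
For each $k$, $\KP$ gives
$$(\nn C\to\neg B_k)\lor\big(\nn C\to\neg\exists l\,(l\neq k\land B_l)\big).$$
Since each $B_l$ implies $C$, the premises $\nn C$ can be dropped, and we obtain $s$.
By $\ACv$, there is $\alpha$ such that, for all $k$,
$$\alpha(k)=0\to\neg B_k\qquad\text{and}\qquad\alpha(k)\neq0\to\neg\exists l\,(l\neq k\land B_l).$$
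Let $\eta$ be the decidable set $\{k\mid\alpha(k)\neq0\land\forall l<k\,(\alpha(l)=0)\}$.
Then $|\eta|\leq1$.
If $k\notin\eta$, then $\alpha(k)=0$ or $\alpha(l)\neq0$ for some $l<k$, and in both cases we have $\neg B_k$.

Put $\nu:\equiv\neg\exists k\,(k\in\eta\land A_k)$.
Then $\nu$ implies $u$, because it gives $\neg A_k$ for $k\in\eta$, and $\neg B_k$ holds for $k\notin\eta$.
Hence $\nu\to F\lor\neg C$, and $\KP$ leaves two cases.
If $\nu\to\neg C$, then $\neg C$ since $C$ implies $\nu$.
Assume $\nu\to F$.
The formula $\nu$ follows from $\neg\sigma$, and also from $A_k$ for any $k\notin\eta$.
Then Lemma \ref{lem: F}.\eqref{item: F2} gives $F$, that is, $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The formula $s$ follows from $\neg C$.
It also follows from $B_m$ for any $m$, by distinguishing $k=m$ from $k\neq m$.
Hence $\nn s$ holds.

Assume $\nn\sigma\to\sigma$.
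By Lemma \ref{lem: H1}, Lemma \ref{lem: H2} and $\FI$, we have $F\lor Q$.
We claim that
\begin{equation}\label{eq: goal}
\nn\sigma\lor(\sigma\to\Theta).
\end{equation}
Under $\sigma$, any $n$ with $\beta(n)\neq0$ satisfies $c\leq n$.
So, to prove $\sigma\to\Theta$, it suffices to derive from $\sigma$ that $\neg A_k$ or $\neg B_k$ holds for some $k\leq c$.

If $F$ holds, its instance with the empty set for $\xi$ and $0$ for $j$ gives $\nn\sigma$ or $\sigma\to\exists k\leq c\,\neg A_k$.
Next suppose that $Q$ holds, and assume $\sigma$.
By Lemma \ref{lem: bounded KP}.\eqref{item: bKP1}, there is $k\leq c$ with $\nn C\to\neg B_k$, and then $\neg B_k$.
This proves \eqref{eq: goal}.

We have shown $(\nn\sigma\to\sigma)\to\nn\sigma\lor(\sigma\to\Theta)$.
By $\SC$, \eqref{eq: goal} holds without the assumption.
Finally, $\sigma\to\Theta$ implies $\Theta$, since $\beta(n)\neq0$ implies $\sigma$.
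\end{proof}

\section{Inconsistency results}\label{sec: inconsistency}
\begin{theorem}\label{thm: WCN}
$\el+\ACv+\WCN+\Lz$ is inconsistent.
In particular, Medvedev logic is inconsistent with intuitionistic analysis.
\end{theorem}
\begin{proof}
Fix $\gamma$ and put $\vp(i):\equiv\First(\gamma,i)$.
By Theorem \ref{thm: main}, we have $\forall\beta\,(\nn\sigma_\beta\lor\Theta_{\beta,\vp})$.
Apply $\WCN$ at the zero function.
There is $m$ such that one and the same disjunct holds for all $\beta$ which begin with $m$ zeros.
It is not the first, which fails for the zero function.
Taking $\beta$ which begins with $m$ zeros followed by $1$, we obtain $\exists i\,\neg\vp(i)$.
Since $\gamma$ was arbitrary,
$$\forall\gamma\exists i\,\neg\First(\gamma,i).$$
Apply $\WCN$ at the zero function again.
There are $i$ and $m$ such that $\neg\First(\gamma,i)$ for all $\gamma$ which begin with $m$ zeros.
This fails if $\gamma$ begins with $m$ zeros followed by $i+1$.
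\end{proof}

\begin{theorem}\label{thm: CT}
$\ha+\CTz+\Lz$ is inconsistent.
\end{theorem}
\begin{proof}
Interpret the function variables as indices of total recursive functions.
This interprets $\el+\ACz$ in $\ha+\CTz$, and it commutes with the propositional connectives.
So Theorem \ref{thm: main} is available in $\ha+\CTz+\Lz$.

Fix $x$ and put $\vp(i):\equiv\exists v\,(\mathrm T(x,x,v)\land\mathrm U(v)=i)$, which is exclusive.
Let $\beta_e(n)$ be $1$ if $\mathrm T(e,e,n)\land\mathrm U(n)\neq0$, and $0$ otherwise.
We have $\forall e\,(\nn\sigma_{\beta_e}\lor\Theta_{\beta_e,\vp})$.
By $\CTz$, there is an index $d$ of a total function such that, for all $e$,
$$\{d\}(e)=0\to\nn\sigma_{\beta_e}\qquad\text{and}\qquad\{d\}(e)\neq0\to\Theta_{\beta_e,\vp}.$$
If $\{d\}(d)=0$, then $\neg\sigma_{\beta_d}$, which is impossible.
Hence $\{d\}(d)\neq0$.
Then both $\sigma_{\beta_d}$ and $\Theta_{\beta_d,\vp}$ hold, and so $\exists i\,\neg\vp(i)$.
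Since $x$ was arbitrary,
$$\forall x\exists i\,\neg\exists v\,\big(\mathrm T(x,x,v)\land\mathrm U(v)=i\big).$$
By $\CTz$, there is an index $e$ of a total function which chooses such an $i$ for each $x$.
Taking $x=e$ gives a contradiction.
\end{proof}

\section{Failure of the disjunction property}\label{sec: DP}
The theories considered in this section may be true classically, so we turn from inconsistency to the disjunction property.
The first proof uses a Rosser-style comparison of proofs, as does Friedman's derivation of numerical existence from the disjunction property \cite{Fri75}.

\begin{theorem}\label{thm: re}
No consistent recursively enumerable extension of $\el+\ACv+\Lz$ has the disjunction property.
\end{theorem}
\begin{proof}
Suppose that $T$ is such an extension with the disjunction property.
Take $\vp$ for $T$ from Lemma \ref{lem: flexible}.
By the diagonal lemma, take $\beta$ such that $\beta(n)=1$ if $n$ is a $T$-proof of $\Theta_{\beta,\vp}$ and no $m<n$ is a $T$-proof of $\nn\sigma_\beta$, and $\beta(n)=0$ otherwise.
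By Theorem \ref{thm: main}, $T$ proves $\nn\sigma_\beta\lor\Theta_{\beta,\vp}$, and hence one of the disjuncts.
Let $d$ be the least $T$-proof of either of them.

Assume that $d$ proves $\Theta_{\beta,\vp}$.
Then $\beta(d)=1$, so $T$ proves the finite disjunction of the sentences $\neg\vp(\bar\imath)$ for $i\leq2d+1$.
By the disjunction property, $T$ proves one of them, contrary to the choice of $\vp$.

Assume that $d$ proves $\nn\sigma_\beta$.
Then $\el$ proves $\beta(n)=0$ for $n\leq d$ by computation, and for $n>d$ by the definition of $\beta$.
Thus $T\vdash\neg\sigma_\beta$, and $T$ is inconsistent.
\end{proof}

\begin{remark}\label{rem: other theories}
The proof applies verbatim to a theory which interprets $\el+\ACv+\Lz$ by a translation commuting with the propositional connectives.
Hence, once $\Lz$ is added to finite-type arithmetic with countable choice, or to the set theories $\mathsf{CZF}$ or $\mathsf{IZF}$ with countable choice, no consistent recursively enumerable set of further axioms restores the disjunction property.
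\end{remark}

Theorem \ref{thm: re} does not cover $\el+\ACz+\ML$ itself, since we have no recursive enumeration of $\ML$.
For this theory we need Kripke models.
The following is a two-sorted variant of Smory\'nski's construction \cite{Smo73}, in which saturation takes care of choice.
For the rest of this section, let $T^{\mathrm c}$ be $\el+\ACz$ with classical logic, and fix $\vp$ for $T^{\mathrm c}$ from Lemma \ref{lem: flexible}.

\begin{lemma}\label{lem: model}
Let $W\subseteq\omega$ be finite with at least two elements.
There is a Kripke model $K_W$ of $\el+\ACz$ on the frame $\MF W$ such that the numbers at the root are the standard ones, and for all nodes $X$ and $i\in W$,
$$X\Vdash\neg\vp(\bar\imath)\iff i\notin X.$$
\end{lemma}
\begin{proof}
For each $x\in W$, take an $\omega_1$-saturated model $N_x$ of $T^{\mathrm c}+\vp(\bar x)$, and identify its standard numbers with $\omega$.
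By saturation, every $f:\omega\to\omega$ is the restriction of some function of $N_x$.

At the node $\{x\}$ we place $N_x$.
At each node with at least two elements, the numbers are the elements of $\omega$.
The functions there are the families $\alpha=(\alpha_x)_{x\in W}$, with $\alpha_x$ a function of $N_x$, such that all $\alpha_x$ have the same restriction to $\omega$ and this restriction takes values in $\omega$.
The transition maps between such nodes are identities.
The transition map to $\{x\}$ is the inclusion on numbers and sends $\alpha$ to $\alpha_x$.
Terms are evaluated componentwise.
By induction on terms, a numerical term with such parameters has a standard value which does not depend on $x$, and a function term again denotes such a family.
Hence the transition maps preserve terms and prime formulas, and the defining equations of $\el$ are forced.
Forcing at $\{x\}$ is satisfaction in $N_x$.
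Since $\vp$ is exclusive, the displayed equivalence follows.

The schemata hold at the singletons, so let $X$ be another node.
Suppose that $X$ forces $\psi(0)$ and $\forall n\,(\psi(n)\to\psi(n+1))$.
Then $X\Vdash\psi(n)$ for all $n\in\omega$ by induction in the metatheory, and $N_x\models\forall n\,\psi(n)$ for all $x\in X$ by induction in $N_x$.
Hence $X\Vdash\forall n\,\psi(n)$.

Next suppose $X\Vdash\forall k\exists m\,\psi(k,m)$.
Choose $f:\omega\to\omega$ such that $X\Vdash\psi(k,f(k))$ for all $k\in\omega$, and for each $x\in W$ a function $f_x$ of $N_x$ which extends $f$.
For $x\notin X$, put $\alpha_x:=f_x$.
For $x\in X$, classical logic and $\ACz$ in $N_x$ give $\alpha_x$ such that
$$N_x\models\forall k\,\Big(\psi(k,\alpha_x(k))\land\big(\psi(k,f_x(k))\to\alpha_x(k)=f_x(k)\big)\Big).$$
By persistence, $N_x\models\psi(k,f_x(k))$ for $k\in\omega$, so $\alpha_x$ extends $f$.
Thus $\alpha=(\alpha_x)_{x\in W}$ is a function at $X$, and $X\Vdash\forall k\,\psi(k,\alpha(k))$.
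This verifies $\ACz$, and with it quantifier-free choice.
\end{proof}

Note that if a propositional formula is valid in $\MF W$, then all its substitution instances are forced in $K_W$.

\begin{theorem}\label{thm: ML}
Let $L$ be an intermediate logic with $\Lz\subseteq L\subseteq\ML$, and let $S$ be a theory between $\el+\ACv$ and $\el+\ACz$.
Then $S+L$ does not have the disjunction property.
\end{theorem}
\begin{proof}
Put $W_n:=\{0,\dots,2n+1\}$.
By the diagonal lemma, take $\beta$ with values in $\{0,1\}$ such that $\beta(n)=1$ if and only if there are a propositional formula $\lambda$ and a derivation $d$, both with codes at most $n$, such that
\begin{enumerate}
\item $d$ derives $\Theta_{\beta,\vp}$ in $\el+\ACz+\{\lambda\}$;
\item $\lambda$ is valid in $\MF{W_n}$.
\end{enumerate}
This condition is primitive recursive.

We claim that $\beta(n)=0$ for all $n\in\omega$.
Suppose that $\beta(n)=1$, with witnesses $\lambda$ and $d$.
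By Lemma \ref{lem: model}, $K_{W_n}$ is a model of $\el+\ACz+\{\lambda\}$, so its root forces $\Theta_{\beta,\vp}$.
The root also forces $\beta(\bar n)\neq0$.
Since its numbers are standard, it forces $\neg\vp(\bar\imath)$ for some $i\in W_n$.
This contradicts Lemma \ref{lem: model}, and the claim is proved.

By Theorem \ref{thm: main}, $S+L\vdash\nn\sigma_\beta\lor\Theta_{\beta,\vp}$.
The first disjunct is false by the claim, whereas $S+L$ is true in the standard model.
So it is not provable.
Suppose that the second disjunct is provable.
Taking the conjunction of the finitely many members of $L$ which are used, we obtain $\lambda\in\ML$ and a derivation $d$ of $\Theta_{\beta,\vp}$ in $\el+\ACz+\{\lambda\}$.
Since $\lambda$ is valid in every $\MF{W_n}$, we have $\beta(n)=1$ for all large $n$, contrary to the claim.
\end{proof}

This failure cannot be seen on the level of propositional laws.
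The following is the analogue for analysis of a case of the theorem of de Jongh, Verbrugge and Visser \cite{dJVV11}.

\begin{proposition}\label{prop: de Jongh}
A propositional formula belongs to $\ML$ if and only if all its substitution instances by sentences are provable in $\el+\ACz+\ML$.
\end{proposition}
\begin{proof}
Only the ``if'' direction needs a proof.
A formula outside $\ML$ is refuted by a valuation on some $\MF W$, where we may assume that $W\subseteq\omega$ has at least two elements.
By Lemma \ref{lem: model}, each set $\mathcal U$ of nodes which is closed under nonempty subsets is the set of nodes of $K_W$ forcing
$$\bigvee_{X\in\mathcal U}\ \bigwedge_{i\in W\setminus X}\neg\vp(\bar\imath).$$
So some substitution instance of the formula fails in $K_W$, which is a model of $\el+\ACz+\ML$.
\end{proof}

\begin{corollary}\label{cor: transfer}
The theory $\el+\ACz+\ML$ lacks the disjunction property, although its propositional logic is $\ML$, which has it.
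\end{corollary}

\begin{remark}\label{rem: HA}
Choice is used only in Lemma \ref{lem: H2}.
There $s$ determines at most one index $k$, and $\ACv$ turns it into a decidable set $\eta$ which remains available after $\neg C$ has been assumed.
We see no substitute for this step in pure arithmetic, and we do not know whether $\ha+\ML$ has the disjunction property.
\end{remark}

Table \ref{table: summary} lists the consequences of Theorem \ref{thm: main}.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{|l|l|l|l|}
\hline
Theory & Added logic $L$ & Outcome & \\
\hline\hline
$\el+\ACv+\WCN$ & $\Lz\subseteq L$ & inconsistent & Theorem \ref{thm: WCN}\\
\hline
$\ha+\CTz$ & $\Lz\subseteq L$ & inconsistent & Theorem \ref{thm: CT}\\
\hline
$\el+\ACv$ & $\Lz\subseteq L$ & no consistent r.e.\ extension has DP & Theorem \ref{thm: re}\\
\hline
$\el+\ACz$ & $\Lz\subseteq L\subseteq\ML$ & DP fails & Theorem \ref{thm: ML}\\
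\hline
\end{tabular}
\caption{Constructive theories over Medvedev logic (DP is the disjunction property)}
\label{table: summary}
\end{table}

\end{document}
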